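\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\H}{{\mathbb H}}
\def\Vol{\operatorname{Vol}}
\def\Area{\operatorname{Area}}
\def\dist{\operatorname{dist}}
\def\Im{\operatorname{Im}}
\def\mmax{m_{\max}}
\def\cqfd{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{The number of tangency points of a horosphere packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
By a horosphere packing we mean a finite family of horospheres of $\H^3$ which bound horoballs with pairwise disjoint interiors. The letter $n$ always stands for the number of horospheres and $m$ for the number of tangent pairs. In the half-space model, one may think of $n$ non-overlapping euclidean balls of arbitrary radii standing on a plane.

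\medskip

Pacard and Pimentel \cite{pacard}, and later Traizet \cite{traizet} by another method, turned every connected packing into a family of complete embedded surfaces of constant mean curvature one, with $n$ ends and genus $m-n+1$. To find out which topologies arise in this way, one needs the largest value $\mmax(n)$ that $m$ can take. Traizet asked for this value in \cite[Question 1]{traizet}. He proved that $\mmax(n)\leq 5n-16$ for $n\geq 5$, and that the upper limit of $\mmax(n)/n$ lies between $4$ and $5$. To our knowledge, this gap has not been reduced since. We determine the leading term of $\mmax(n)$ and the order of the next one.

\begin{theorem}
\label{thm-main}
There is a constant $c>0$ such that for all $n\geq 2$,
$$\left\lfloor 4n-4-\sqrt{12n-15}\right\rfloor\;\leq\;\mmax(n)\;\leq\; 4n-c\sqrt{n}.$$
Moreover $\mmax(n)\leq 4n-10$ for $n\geq 4$, and the lower bound is the exact value for $n\leq 8$.
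\end{theorem}

The lower bound comes from Traizet's examples. His upper bound is obtained by removing the smallest ball, which touches at most five others. It can really touch five, for instance in a pentagonal hole, so this induction cannot give $4n$. We use hyperbolic volume instead. Let $v=1.01494\ldots$ be the volume of the regular ideal tetrahedron.

\begin{theorem}
\label{thm-volume}
Consider a packing of $n\geq 2$ horospheres, and let $P$ be the convex hull of their centers on the ideal boundary. Then
$$m\leq\frac{\Vol(P)}{v}+2n-3.$$
\end{theorem}

Equality holds for infinitely many $n$, see Section \ref{sec-examples}. An ideal polyhedron with $n$ vertices has volume at most $(2n-7)v$, so the bound $4n-10$ follows. The term of order $\sqrt n$ comes from a stability statement.

\begin{theorem}
\label{thm-degrees}
Let $d_i$ be the number of horospheres tangent to the $i$-th one. There is an absolute constant $C$ such that in every packing,
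$$\sum_{i\,:\,d_i\geq 8}\sqrt{d_i}\;\leq\; C\,(4n-m).$$
In particular, if $m\geq 4n-K\sqrt{n}$ and $n\geq 16K^2$, then some horosphere is tangent to at least $n/(2CK)^2$ others.
\end{theorem}

Our upper bounds do not require the packing to be connected, and the examples are connected. Since some of the tangency points may be left closed in the construction of surfaces \cite[Section 6.2]{traizet}, Theorem \ref{thm-main} has the following consequence.

\begin{corollary}
The largest genus of a surface with $n$ ends obtained from a horosphere packing by the constructions of \cite{pacard,traizet} is $3n-\Theta(\sqrt n)$. It is at most $3n-9$ for $n\geq 4$. Every genus $g\leq 3n-3-\sqrt{12n-15}$ is obtained.
\end{corollary}

We do not determine the coefficient of $\sqrt n$, and our constant $c$ is not explicit. What remains of Traizet's question is the following.

\begin{question}
Is $\mmax(n)=\lfloor 4n-4-\sqrt{12n-15}\rfloor$ for all $n\geq 2$?
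\end{question}

Section \ref{sec-examples} contains the examples and Section \ref{sec-background} collects standard facts. The main step is Section \ref{sec-local}, where the number of neighbors of a horosphere is bounded by the volume of $P$ and the area of $\partial P$ inside its Voronoi cell. Summing over the cells gives Theorem \ref{thm-volume} in Section \ref{sec-linear}. Section \ref{sec-stability} analyses the near-equality cases and completes the proofs of Theorems \ref{thm-main} and \ref{thm-degrees}. Some calculus estimates are deferred to an appendix.

\subsection{Related works}
The largest number of tangencies among $n$ equal disks in the euclidean plane was found by Harborth \cite{harborth}. For equal balls in $\R^3$ it is $6n-\Theta(n^{2/3})$, see \cite{bezdek-reid} and the survey \cite{bezdek-khan}. For equal disks in the hyperbolic plane, see \cite{bowen,sagmeister}. For balls of arbitrary radii in $\R^3$, even the leading coefficient is unknown: this is the average kissing number problem \cite{kuperberg,glazyrin,bockhaus}. Horosphere packings correspond to the case where all the balls touch a fixed one, the ``kissing spheres'' of \cite{chen}.

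\medskip

Theorem \ref{thm-volume} is modelled on the inequality of Groemer \cite{groemer} and Oler \cite{oler}, which bounds the number of disks in a planar packing by the area and perimeter of the convex hull of their centers. As in Folkman and Graham \cite{folkman}, we work triangle by triangle. Our Lemma \ref{lem-small} is the argument behind the simplex bound of Rogers \cite{rogers} and B\"or\"oczky \cite{boroczky}. That bound concerns the density of a packing in the whole space. The difficulty here is to keep a sharp inequality when the cells are cut by $\partial P$. Bounding the volume of an ideal polyhedron by coning from a vertex is a classical device, see for instance \cite{atkinson}.

\section{Packings with many tangency points}
\label{sec-examples}
Following \cite{traizet}, place $N=n-1$ horoballs of euclidean diameter $1$ at points of the equilateral lattice of side $1$. Add the horoball bounded by the plane at height $1$, which touches all of them. Harborth \cite{harborth} proved that among $N$ points of the plane with mutual distances at least $1$, the largest number of pairs at distance $1$ is $\lfloor 3N-\sqrt{12N-3}\rfloor$, and that it is attained in this lattice. The resulting packing has
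$$m=N+\lfloor 3N-\sqrt{12N-3}\rfloor=\lfloor 4n-4-\sqrt{12n-15}\rfloor.$$
This is the lower bound of Theorem \ref{thm-main}. For $n=2,\dots,8$ its values are $1,3,6,9,12,15,19$.

\medskip

Suppose instead that we take all the lattice points of a convex polygon tiled by $t$ lattice triangles. Then $P$ is a union of $t$ regular ideal tetrahedra, and Euler's formula gives $m=N+(N+t-1)=t+2n-3$. So equality holds in Theorem \ref{thm-volume}.

\section{Background material}
\label{sec-background}
\subsection{Horoballs and Voronoi cells}
Points of $\H^3$ are written $(x,z)\in\C\times(0,\infty)$, and $dx$ is Lebesgue measure on $\C$. A horoball with center $\xi\in\C$ is a euclidean ball tangent to $\C$ at $\xi$. We write its diameter as $r^2$. Two such horoballs have disjoint interiors if and only if
\begin{equation}
\label{eq-packing}
|\xi-\xi'|\geq rr'.
\end{equation}
The signed distance from $(x,z)$ to this horoball is $\log\frac{|x-\xi|^2+z^2}{r^2z}$, and the signed distance to the horoball $\{z\geq 1\}$ is $-\log z$.

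Let $B_1,\dots,B_n$ be the horoballs of a packing. The Voronoi cell $V_i$ is the set of points whose signed distance to $B_i$ is not larger than their signed distance to any other $B_j$. It is convex and contains $B_i$. We say that $B_i$ is in \emph{normal position} if $B_i=\{z\geq 1\}$. In that case the other horoballs have $r\leq 1$, with equality for those which touch $B_i$, and
\begin{equation}
\label{eq-cell}
V_i=\{(x,z):\ |x-\xi_j|^2+z^2\geq r_j^2\ \mbox{ for all $j\neq i$}\}.
\end{equation}

\subsection{Ideal polyhedra}
\label{sec-polyhedra}
The volume of an ideal tetrahedron is a continuous function of its dihedral angles, including degenerate shapes. Its maximum $v$ is attained only by the regular tetrahedron \cite{milnor}. If one vertex is $\infty$, the tetrahedron is regular when the other three form an equilateral triangle.

If all centers lie on a circle, then $P$ and all tangency points lie in a plane, and $m\leq 2n-3$ by \cite[Theorem 2]{traizet}. We call this the \emph{flat case}. Otherwise $P$ is an ideal polyhedron with $n\geq 4$ vertices. We cut its faces by diagonals into $2n-4$ ideal triangles, each of area $\pi$.

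\subsection{Nested convex sets}
\begin{lemma}
\label{lem-area}
Let $K_0\subset K$ be closed convex subsets of $\H^3$. Assume that $K$ has interior points and no ideal point other than $\infty$, and that $K_0$ contains the upward vertical ray from each of its points. Then $\Area(\partial K_0)\leq\Area(\partial K)$. If $K_0$ lies in a plane, its area may be counted twice.
\end{lemma}
Proof: The nearest point projection onto $K_0$ is $1$-Lipschitz. A geodesic ray which stays in $K$ is an upward vertical ray, so it is not an outer normal of $K_0$. Hence every outer normal ray of $K_0$ meets $\partial K$, and the projection maps $\partial K$ onto $\partial K_0$. In the planar case, apply this on each side of the plane.
\cqfd

\subsection{Delaunay triangulations}
\label{sec-delaunay}
Let $Q\subset\C$ consist of $d\geq 2$ points with mutual distances at least $1$. Fix a Delaunay triangulation of $Q$, that is, a triangulation of its convex hull with vertex set $Q$ whose open circumdisks contain no point of $Q$. If $Q$ is collinear, there are no triangles and the edges join consecutive points.

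Each edge has two \emph{sides}. A side is \emph{inner} if a triangle lies there, and \emph{outer} otherwise. We attach the following numbers to a side. The length of the edge is $\ell$. For an inner side, $R$ is the circumradius of the triangle and $\frac{\pi}{2}-\alpha$ is its angle opposite to the edge. For an outer side, $R=\infty$ and $\alpha=\frac{\pi}{2}$. In both cases we put
$$p=\frac{1}{2R},\qquad\mbox{so that}\qquad\cos\alpha=p\,\ell.$$
We will use the following elementary facts.
\begin{itemize}
\item The two sides of an edge satisfy $\alpha+\alpha'\geq 0$.
\item In a triangle, the three values of $\alpha$ add up to $\frac{\pi}{2}$. The angle at a vertex is the sum of the two values adjacent to it.
\item The number of triangles plus the number of outer sides is $2d-2$.
\item Every triangle has $R\geq 1/\sqrt3$, since one of its angles is at most $\frac{\pi}{3}$.
\end{itemize}
An edge and its sides are called \emph{short} if $\ell<\sqrt2$ and \emph{long} otherwise. A short side has $\alpha>0$ and a long side has $R\geq 1/\sqrt2$.

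The boundary of the hyperbolic convex hull of $Q\cup\{\infty\}$ consists of ideal triangles of two kinds. Above each Delaunay triangle there is a \emph{dome}, contained in the hemisphere over the circumcircle. For each outer side there is a vertical \emph{wall}, with a vertex at $\infty$. If $Q$ is collinear, each wall appears twice.

\section{The local inequality}
\label{sec-local}
\subsection{Statement and notations}
We exclude the flat case, and define a measure $\mu$ on $\H^3$ by
$$\mu(E)=\frac{1}{v}\Vol(E\cap P)+\frac{3}{4\pi}\Area(E\cap\partial P).$$

\begin{proposition}
\label{prop-local}
For every $i$, the number $S_i=\mu(V_i)-\frac12(d_i-1)$ is non-negative.
\end{proposition}

This is obvious if $d_i\leq 1$, so assume $d=d_i\geq 2$. Put $B_i$ in normal position and let $Q$ be the set of centers of the horoballs tangent to $B_i$. By \eqref{eq-packing}, Section \ref{sec-delaunay} applies to $Q$. Let $P_i\subset P$ be the convex hull of $Q\cup\{\infty\}$, and let $U$ be the union of the open euclidean half-balls of radius $1$ centered on $Q$. Put $\rho(x)=\dist(x,Q)$ and
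$$A=\Area(\partial P_i\setminus\overline U),\qquad
X=\left\{x:\ \rho(x)<1,\ \ \big(x,\sqrt{1-\rho(x)^2}\big)\in P_i\right\}.$$
Walls which appear twice are counted twice in $A$. The quantity
$$\Phi=3A+\frac{2\pi}{v}\int_X\frac{dx}{1-\rho^2}-2\pi(d-1)$$
depends only on $Q$. We first compare $S_i$ with $\Phi$, and then prove that $\Phi\geq 0$. Both steps are done with remainder terms, which are needed in Section \ref{sec-stability}.

\subsection{Reduction to the tangent horospheres}
\begin{lemma}
\label{lem-reduction}
We have $4\pi S_i\geq\Phi+\pi\Vol(B_i\cap P\setminus P_i)$.
\end{lemma}
Proof: Let $W=V_i\cap\{z\geq 1/\sqrt2\}$. This convex set is the region above the graph of a function $h$. By \eqref{eq-cell}, the graph consists of pieces of a horizontal plane and of hemispheres of radius at most $1$, all at height at least $1/\sqrt2$. So its normal makes an angle at most $\frac{\pi}{4}$ with the vertical. For $Y\subset\C$, let $G_Y$ be the part of the graph over $Y$ and $K_Y$ the vertical column above $G_Y$. Then
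\begin{equation}
\label{eq-column}
\Vol(K_Y)=\int_Y\frac{dx}{2h^2},\qquad \Area(G_Y)\leq 2\sqrt2\,\Vol(K_Y).
\end{equation}

If an open disk contains no point of $Q$, then by convexity $P_i$ avoids the open half-ball over it. By \eqref{eq-packing}, this applies to the disk $D(\xi_j,r_j)$ for every $B_j$, $j\neq i$, which does not touch $B_i$. Hence $P_i\cap V_i=P_i\setminus U$. It also applies to the disk $D(x,\rho(x))$. So a point $(x,z)$ of $P_i\setminus U$ satisfies both $z^2\geq\rho(x)^2$ and $z^2\geq 1-\rho(x)^2$, which gives $z\geq 1/\sqrt2$. Therefore
$$K_0:=P_i\cap W=P_i\setminus U.$$
In particular $h=\sqrt{1-\rho^2}$ on $X$, and $\Area(\partial K_0)\geq A+\Area(G_X)$.

Let $K=P\cap W$ and write $P\cap\partial W=G_Y$, so that $X\subset Y$. As $\infty$ is a vertex of $P$ and of $P_i$, we have $K_Y\subset K$ and $K_X\subset P_i$. The boundary of $K$ is contained in $(\partial P\cap W)\cup G_Y$. Lemma \ref{lem-area} and \eqref{eq-column} give
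$$\Area(\partial P\cap W)\geq A-\Area(G_{Y\setminus X})\geq A-2\sqrt2\,\Vol(K\setminus K_X).$$
Consequently
$$\mu(V_i)\geq\mu(W)\geq\frac{3A}{4\pi}+\frac{\Vol(K_X)}{v}
+\left(\frac1v-\frac{3\sqrt2}{2\pi}\right)\Vol(K\setminus K_X).$$
The last coefficient is $0.31\ldots>\frac14$, and $K\setminus K_X$ contains $B_i\cap P\setminus P_i$. It remains to multiply by $4\pi$.
\cqfd

\subsection{The contribution of a wall and of a triangle}
For an outer side $s$ and a Delaunay triangle $T$, let $A_s$ and $A_T$ be the areas of the parts of the wall and of the dome which lie outside $\overline U$. Put
$$\Phi_s=3A_s-\pi,\qquad \Phi_T=3A_T+\frac{2\pi}{v}\int_{X\cap T}\frac{dx}{1-\rho^2}-\pi.$$
These $2d-2$ numbers add up to $\Phi$.

Let $T$ have vertices $q_1,q_2,q_3$, circumcenter $o$ and circumradius $R$. For $q\in Q$, consider the affine function
$$f_q(x)=\big(1-|x-q|^2\big)-\big(R^2-|x-o|^2\big).$$
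The point of the dome above $x\in T$ lies in the closed unit half-ball centered at $q$ exactly when $f_q(x)\geq 0$. We have $f_q(q_j)=1-|q-q_j|^2$. So if $q$ is not a vertex of $T$, then $f_q\leq 0$ on $T$, and $f_q$ is not identically zero because $f_q(q)\geq 1$. Write
$$f_j(x)=f_{q_j}(x)=1-2\langle x-q_j,o-q_j\rangle,\qquad C_j=T\cap\{f_j\geq 0\}.$$
Up to null sets, $X\cap T=C_1\cup C_2\cup C_3$, and $A_T$ is the area of the dome over the rest of $T$. On $X\cap T$, the function $\rho$ is the distance to the nearest vertex of $T$. The same argument along an edge shows that a wall is only cut by the half-balls centered at its two finite vertices.

\begin{lemma}
\label{lem-small}
If $R<1/\sqrt2$, then $\Phi_T\geq 0$. If moreover $R\geq 0.6$, then $\Phi_T$ is at least a positive absolute constant.
\end{lemma}
Proof: All edges of $T$ are short, so $T$ is acute. It splits into six right triangles, each having as vertices some $q_j$, the midpoint of an edge, and $o$. On such a triangle $f_j\geq 1-2R^2>0$ and $\rho=|x-q_j|$. Its angle at $q_j$ is the number $\alpha$ of the corresponding side. In polar coordinates, the integral of $1/(1-\rho^2)$ over it equals $\alpha M$, where
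$$M=\int_0^1\varphi\left(\frac{R\cos\alpha}{\cos t\alpha}\right)dt,\qquad\varphi(r)=-\tfrac12\log(1-r^2).$$
For fixed $R$, the argument of $\varphi$ is a decreasing function of $\alpha$. So $M$ is at least its value for $\ell=1$, namely
$$M_1(R)=\int_0^1\varphi\left(\frac{1}{2\cos t\alpha_1}\right)dt,\qquad\cos\alpha_1=\frac{1}{2R}.$$
The six angles add up to $\pi$, so $\Phi_T\geq\pi\big(\frac{2\pi}{v}M_1(R)-1\big)$. The function $M_1$ is strictly increasing. If $T$ is equilateral with side $1$, then $\frac{\pi}{2}M_1(1/\sqrt3)$ is the volume of one of the four congruent Voronoi cells of a regular ideal tetrahedron. Hence $M_1(1/\sqrt3)=\frac{v}{2\pi}$, and the lemma follows.
\cqfd

For a side with $R\geq 1/\sqrt2$, we define
$$F=F(\ell,\alpha)=2\alpha-3\lambda+6a,$$
where $\lambda$ and $a$ are given by
\begin{align*}
\lambda&=\arctan\frac{\sin\alpha}{\sqrt{\ell^2-1}},&a&=\frac{\sin\alpha\cos\alpha}{2\ell^2}&&\mbox{if the side is long,}\\
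\lambda&=\arccos\frac{\ell}{2\sqrt{1-p^2}},&a&=\frac{\cot\alpha}{2}\Big(1-\frac{\ell^2}{4}-p^2\Big)&&\mbox{if the side is short.}
\end{align*}

\begin{lemma}
\label{lem-large}
For an outer side, $\Phi_s=2F$. For a triangle with $R\geq 1/\sqrt2$, we have $\Phi_T\geq 2(F_1+F_2+F_3)$, where the $F_j$ are the values of $F$ on its three inner sides. If $1/\sqrt2\leq R\leq 1$, one may add $\frac{3\pi}{32}$ to this lower bound.
\end{lemma}
Proof: Parametrize the edge of an outer side by $t\in[0,\ell]$. Then $A_s=\int_0^\ell dt/k(t)$, where $k(t)^2$ is the largest of $1-t^2$, $1-(\ell-t)^2$ and $t(\ell-t)$. This gives $A_s=2\arcsin\frac{\ell}{2}$ for a short side and $A_s=\pi-2\arcsin\frac1\ell$ for a long side. In both cases $A_s=\pi-2\lambda$ and $a=0$, so $\Phi_s=2F$.

\medskip

Now consider a triangle. The set $C_j$ is a triangle with a vertex at $q_j$. Its other two vertices lie on the edges of $T$ through $q_j$, at distance $1/\ell$ from $q_j$, and the segment joining them is perpendicular to $oq_j$. We describe the overlaps.

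If $q_jq_k$ is long, then $f_j+f_k\leq 0$ at the three vertices of $T$, so $C_j\cap C_k$ is a null set. Suppose that $q_jq_k$ is short. On the inner side of this edge, the set $\{f_j>0,f_k>0\}$ is an isosceles triangle with base $\frac2\ell-\ell$ and base angles $\frac{\pi}{2}-\alpha$. It lies in $T$, because on each of the other two edges one of $f_j,f_k$ is non-positive. Finally, $C_1\cap C_2\cap C_3$ is a null set. This is clear if $T$ has a long edge. Otherwise $T$ is acute, so $o=\sum t_jq_j$ with $t_j>0$ and $\sum t_j=1$, and then $\sum t_jf_j\equiv 1-2R^2\leq 0$.

We compute the euclidean area of $X\cap T$ by inclusion and exclusion. If $\alpha,\alpha'$ belong to the two sides of $T$ at $q_j$, then $C_j$ has area
$$\frac{\sin(\alpha+\alpha')}{2\ell\ell'}=\frac{p^2}{2}(\tan\alpha+\tan\alpha').$$
The overlap along a short edge has area $(\frac1\ell-\frac\ell2)^2\cot\alpha$. Collecting the terms of each side, we find
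\begin{equation}
\label{eq-euclid}
\int_{X\cap T}dx=2(a_1+a_2+a_3).
\end{equation}

We do the same for hyperbolic areas. Vertical projection identifies the hemisphere with the Klein model in the circumdisk. Two half-planes $\langle\nu,x-o\rangle\leq tR$ and $\langle\nu',x-o\rangle\leq t'R$, with $\nu,\nu'$ unit vectors, intersect in a sector whose hyperbolic angle has cosine
$$\frac{tt'-\langle\nu,\nu'\rangle}{\sqrt{(1-t^2)(1-t'^2)}}.$$
The half-plane $f_j\geq0$ has $\nu=\nu_j:=(o-q_j)/R$ and $t=2p^2-1$. The half-plane bounded by an edge through $q_j$ and containing $T$ has $t'=\sin\alpha$ and $\langle\nu_j,\nu'\rangle=-\sin\alpha$. Also $\langle\nu_j,\nu_k\rangle=1-2p^2\ell^2$. Let $\beta$ be the angle of $C_j$ at its vertex on a given edge, and let $\gamma$ be the apex angle of the overlap along a short edge. We obtain
$$\cos\beta=\frac{p\tan\alpha}{\sqrt{1-p^2}}=\frac{\sin\alpha}{\sqrt{\ell^2-\cos^2\alpha}},\qquad
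\cos\gamma=\frac{\ell^2}{2(1-p^2)}-1.$$
Thus $\frac{\pi}{2}-\beta=\lambda$ for a long side, and $\gamma=2\lambda$ for a short side. By Gauss--Bonnet, $C_j$ has area $(\frac{\pi}{2}-\beta)+(\frac{\pi}{2}-\beta')$, and an overlap has area $\pi-2\beta-\gamma$. So each side contributes $2\lambda$ to the area of $C_1\cup C_2\cup C_3$, and
\begin{equation}
\label{eq-hyp}
A_T=\pi-2(\lambda_1+\lambda_2+\lambda_3).
\end{equation}
Now use \eqref{eq-euclid}, \eqref{eq-hyp} and $\alpha_1+\alpha_2+\alpha_3=\frac{\pi}{2}$. Since $2\pi/v>6$ and $1/(1-\rho^2)\geq 1+\rho^2$, we get
$$\Phi_T\geq 2(F_1+F_2+F_3)+6\int_{X\cap T}\rho^2\,dx.$$

Finally let $R\leq 1$. Each altitude of $T$ has the form $\ell\ell'/(2R)$, so it is at least $\frac12$. Moreover $f_j\geq 0$ on $D(q_j,\frac12)$. Hence $X\cap T$ contains three disjoint circular sectors of radius $\frac12$ at the vertices, of total angle $\pi$. The integral of $6\rho^2$ over them is $\frac{3\pi}{32}$.
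\cqfd

\subsection{Conclusion}
The next lemma is proved in Appendix \ref{app-F}.

\begin{lemma}
\label{lem-F}
\begin{enumerate}
\item For $\ell\geq\sqrt2$, $F$ is an odd function of $\alpha\in[-\frac{\pi}{2},\frac{\pi}{2}]$ and $\partial F/\partial\alpha\geq\frac18$.
\item The formula for short sides defines a continuous function on the compact set $1\leq\ell\leq\sqrt2$, $0\leq p\leq\frac12$. It vanishes at $(\ell,p)=(1,0)$ and is positive elsewhere.
\item For every short side with $R\geq 1/\sqrt2$, we have $F\geq-\frac{\pi-3}{4}$.
\end{enumerate}
\end{lemma}

A short side is called \emph{$\varepsilon$-exposed} if $\ell\leq 1+\varepsilon$ and $R\geq 1/\varepsilon$. Let $N_\varepsilon$ be the number of short sides with $R\geq 0.6$ which are not $\varepsilon$-exposed.

\begin{proposition}
\label{prop-planar}
For each $\varepsilon>0$ there is $\kappa>0$, independent of $Q$, such that
$$\Phi\geq\frac14\sum_{\text{long edges}}(\alpha+\alpha')+\kappa N_\varepsilon\geq 0.$$
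\end{proposition}
Proof: Add up the bounds of Lemmas \ref{lem-small} and \ref{lem-large}. By Point (1) of Lemma \ref{lem-F}, the two sides of a long edge contribute together
$$2F(\ell,\alpha)-2F(\ell,-\alpha')\geq\tfrac14(\alpha+\alpha')\geq 0.$$
The remaining terms are of three kinds.
\begin{itemize}
\item A triangle with $R<1/\sqrt2$ contributes a non-negative amount, which is bounded away from zero if $R\geq 0.6$.
\item A triangle with $1/\sqrt2\leq R\leq 1$, together with its short sides, contributes at least $\frac{3\pi}{32}-\frac32(\pi-3)>0.08$, by Point (3).
\item A short side with $R>1$ contributes $2F\geq 0$. By Point (2), this is at least a positive constant depending on $\varepsilon$, unless the side is $\varepsilon$-exposed.
\end{itemize}
A triangle has only three inner sides, so the proposition follows.
\cqfd

Lemma \ref{lem-reduction} and Proposition \ref{prop-planar} prove Proposition \ref{prop-local}.

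\section{The linear bound}
\label{sec-linear}
\subsection{Proof of Theorem \ref{thm-volume}}
The flat case was settled in Section \ref{sec-polyhedra}, so we exclude it. Two Voronoi cells meet in a plane which separates two vertices of $P$. Such a plane contains no face of $P$, so it has $\mu$-measure zero. Hence
$$\sum_i\mu(V_i)=\frac{\Vol(P)}{v}+\frac{3}{4}(2n-4).$$
Since $\sum d_i=2m$, this can be written
\begin{equation}
\label{eq-sum}
\frac{\Vol(P)}{v}+2n-3-m=\sum_i S_i.
\end{equation}
The right-hand side is non-negative by Proposition \ref{prop-local}.
\cqfd

\subsection{The bound $4n-10$ and small values of $n$}
\label{sec-smalln}
Let $n\geq 4$. In the flat case, $2n-3$ does not exceed any of the bounds below. Otherwise, choose a vertex of $P$ which belongs to the largest number $\Delta$ of triangles of $\partial P$. Then $\Delta\geq 6-12/n$. The polyhedron $P$ is covered by the cones from this vertex over the other $2n-4-\Delta$ triangles, and each cone has volume at most $v$. By Theorem \ref{thm-volume},
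\begin{equation}
\label{eq-Delta}
m\leq 4n-7-\Delta.
\end{equation}
This gives $m\leq 4n-10$ for $n\geq 4$, and $m\leq 9$ for $n=5$.

Suppose that equality holds in \eqref{eq-Delta}, and send the chosen vertex to $\infty$. All the cones are regular, so the other centers are the vertices of a tiling of a convex polygon by equal equilateral triangles, with $\Delta$ boundary edges. If $\Delta\leq n-2$, the tiling has an interior vertex. The polygon then contains a hexagon made of six tiles, and comparing perimeters gives $\Delta\geq 6$. So \eqref{eq-Delta} is strict whenever $\Delta\leq\min(5,n-2)$. It follows that $m\leq 12$ for $n=6$ and $m\leq 4n-13$ for $n\geq 7$. These bounds agree with the examples of Section \ref{sec-examples} for $n\leq 8$. The cases $n=2,3$ are trivial.

\section{The term of order $\sqrt n$}
\label{sec-stability}
Until Section \ref{sec-end} we exclude the flat case. Put $D=2n-4-\Vol(P)/v$, which is positive by Section \ref{sec-smalln}. Equation \eqref{eq-sum} becomes
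\begin{equation}
\label{eq-deficit}
4n-7-m=D+\sum_i S_i.
\end{equation}
A horosphere with many neighbors has many of them on the rim of its neighborhood. We show that each of these, with at most seven exceptions, contributes a definite amount to $S_i$ or to $D$.

\subsection{Good triangles}
Fix an ideal point $\omega$ which is not on the plane of any face of $P$. A triangle $\tau$ of $\partial P$ is a \emph{front} triangle if $\omega$ and $P$ are on the same side of its plane. Let $\tau_\omega$ be the ideal tetrahedron spanned by $\tau$ and $\omega$. The tetrahedra $\tau_\omega$ of the front triangles cover $P$. Hence all triangles, except at most $D/\varepsilon$ of them, are front triangles with $\Vol(\tau_\omega)\geq(1-\varepsilon)v$.

We say that $\tau$ is \emph{$\varepsilon$-good} if $\tau$ and its three neighbors have this property. Let $Z_\varepsilon$ be the union of the triangles which are not $\varepsilon$-good. Then
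\begin{equation}
\label{eq-bad}
\Area(Z_\varepsilon)\leq 4\pi D/\varepsilon.
\end{equation}
As $\varepsilon\to0$, the tetrahedron $\tau_\omega$ of an $\varepsilon$-good triangle becomes regular. The dihedral angles of $P$ along the edges of $\tau$ tend to $\frac{2\pi}{3}$, because each is the sum of two dihedral angles of such tetrahedra.

\subsection{Geometry of an exposed side}
A closed unit disk contains at most seven points with mutual distances at least $1$: apart from the center, any two of them subtend an angle at least $\frac{\pi}{3}$. By compactness, we can fix $\eta>0$ such that the same is true of a closed disk of radius $1+\eta$.

Put $B_i$ in normal position, so that $\omega\in\C$, and use the notations of Section \ref{sec-local}. The \emph{window} of a short edge $qq'$ is the hyperbolic ball $N$ of radius $\frac{1}{10}$ centered at $(\frac{q+q'}{2},2)$. It is contained in $B_i$. A point of $\H^3$ lies in at most $21$ windows, since the endpoints of the corresponding edges lie in a unit disk.

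\begin{lemma}
\label{lem-window}
There is an absolute constant $\varepsilon>0$ with the following property. If an edge $qq'$ has an $\varepsilon$-exposed side and $|q-\omega|>1+\eta$, then its window satisfies
$$\Vol(N\cap P\setminus P_i)+\Area(N\cap Z_\varepsilon)\geq\varepsilon.$$
\end{lemma}
Proof: Suppose that we have a sequence of counterexamples $P^k$, $\omega_k$ with $\varepsilon_k\to0$. After a euclidean isometry, $q=0$, $q'=\ell_k\to1$, and the exposed side faces the half-space $H=\{\Im x>0\}$. Let $\Pi=\partial H$. The windows $N_k$ converge to a ball $N$. The ideal triangle $(0,\ell_k,\infty)$ lies in $P^k$ and contains the disk $N_k\cap\Pi$.

If the side is outer, $P^k_i$ avoids $H$. If it is inner, $P^k_i$ avoids the open half-ball over the circumdisk, and these half-balls eventually contain any compact subset of $H$. Hence $\Vol(N_k\cap H\cap P^k)\to0$. By convexity, $P^k$ contains the cone over $N_k\cap\Pi$ from any of its points. So the distance to $\Pi$ tends to $0$ uniformly on $N_k\cap H\cap P^k$.

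Let $E\subset\Pi$ be the disk concentric with $N\cap\Pi$ and of half its radius. The geodesic rays issued from $E$, orthogonal to $\Pi$ and directed into $H$, leave $P^k$ at a distance which tends to $0$. The exit points form a subset of $N_k\cap\partial P^k$ which projects onto $E$, so its area is at least that of $E$. For large $k$, one exit point $y_k$ therefore lies in an $\varepsilon_k$-good triangle $\tau_k$.

Pass to a subsequence such that $y_k$, the vertices of $\tau_k$ and the plane $\Pi_k$ of $\tau_k$ all converge. Since $\Pi_k$ supports $P^k$, the limit plane passes through an interior point of the disk $N\cap\Pi$ and leaves this disk on one side. So it is $\Pi$. The limit $\tau$ of $\tau_k$ is thus an ideal triangle of $\Pi$, possibly degenerate.

We claim that $\tau=(0,1,\infty)$. If not, some interior point $y$ of the triangle $(0,1,\infty)$ lies outside $\tau$. Choose $y'_k\in\Pi_k$ converging to $y$. Then $y'_k$ lies beyond an edge $e_k$ of $\tau_k$, at a distance from $e_k$ which is bounded below. The neighbor of $\tau_k$ across $e_k$ spans a support plane of $P^k$. This plane makes an angle close to $\frac{\pi}{3}$ with $\Pi_k$, and $y'_k$ is on its outer side. Hence the distance from $y'_k$ to $P^k$ is bounded below. This is absurd, because $y\in P^k$ for large $k$. The claim is proved.

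The tetrahedra spanned by $\tau_k$ and $\omega_k$ become regular, so $\omega_k$ can only accumulate at $e^{\pm i\pi/3}$. This contradicts $|\omega_k|>1+\eta$.
\cqfd

\subsection{Horospheres with at least eight neighbors}
From now on $\varepsilon$ is the constant of Lemma \ref{lem-window}. Put
$$\Theta_i=S_i+\Area(B_i\cap Z_\varepsilon).$$

\begin{proposition}
\label{prop-rim}
There is an absolute constant $C_1$ such that $\sqrt{d_i}\leq C_1\Theta_i$ whenever $d_i\geq 8$.
\end{proposition}
Proof: Call $q\in Q$ a \emph{rim point} if some edge at $q$ has a side with $R\geq 0.6$. The vertices of the convex hull of $Q$ are rim points. If $q$ is not a rim point, its planar Voronoi cell is the convex hull of the circumcenters of the triangles at $q$, so it lies in the open disk $D(q,0.6)$. Let $J$ be the set of rim points with $|q-\omega|>1+\eta$. We bound $|J|$ from below and from above.

\medskip

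Consider the grid of half-open unit squares. Each square contains at most four points of $Q$. So $Q$ meets at least $\frac12\sqrt{d_i}$ rows or at least $\frac12\sqrt{d_i}$ columns, say rows. In each of these rows, the horizontal line through a point of $Q$ contains a point $x$ with $\rho(x)=0.6$. A point of $Q$ nearest to $x$ is a rim point, and each rim point arises from at most three rows. So there are at least $\frac16\sqrt{d_i}$ rim points, of which at most seven are not in $J$. Moreover $J$ is not empty: since $d_i\geq 8$, it contains a point of $Q$ farthest from $\omega$. Therefore
$$|J|\geq\max\big(1,\tfrac16\sqrt{d_i}-7\big)\geq\tfrac1{48}\sqrt{d_i}.$$

Now let $q$ be a rim point which is an endpoint of a short edge. A triangle with $R<0.6$ has only short edges. So, turning around $q$ from this edge, we reach a short side with $R\geq 0.6$. Hence every $q\in J$ is of one of the following types.
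\begin{enumerate}
\item All edges at $q$ are long. The sum of $\alpha+\alpha'$ over these edges is at least $\pi$, by Section \ref{sec-delaunay}. An edge has two endpoints, so by Proposition \ref{prop-planar} there are at most $8\Phi/\pi$ such points.
\item Some edge at $q$ has a side counted in $N_\varepsilon$. By Proposition \ref{prop-planar}, there are at most $2\Phi/\kappa$ such points.
\item Some edge at $q$ has an $\varepsilon$-exposed side. By Lemma \ref{lem-window} and the bounded overlap of the windows, the number of such points is at most
$$\frac{42}{\varepsilon}\Big(\Vol(B_i\cap P\setminus P_i)+\Area(B_i\cap Z_\varepsilon)\Big).$$
\end{enumerate}
By Lemma \ref{lem-reduction}, each of these three bounds is at most an absolute constant times $\Theta_i$.
\cqfd

\subsection{Proof of Theorems \ref{thm-degrees} and \ref{thm-main}}
\label{sec-end}
Put $k=4n-m$. We know that $k\geq 4$. In the flat case, $\sum\sqrt{d_i}\leq 2m\leq 2k$. Otherwise, the horoballs have disjoint interiors, so \eqref{eq-deficit} and \eqref{eq-bad} give
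$$\sum_i\Theta_i\leq\sum_iS_i+\frac{4\pi D}{\varepsilon}\leq\Big(1+\frac{4\pi}{\varepsilon}\Big)k.$$
With Proposition \ref{prop-rim}, this proves the inequality of Theorem \ref{thm-degrees}.

Let $d_{\max}$ be the largest $d_i$. Since $\sum d_i=8n-2k$, we have
$$n-2k\;\leq\sum_{i\,:\,d_i\geq 8}d_i\;\leq\;\min\Big(C^2k^2,\ Ck\sqrt{d_{\max}}\Big).$$
If $k\leq K\sqrt n$ and $n\geq 16K^2$, the left-hand side is at least $n/2$, so $d_{\max}\geq n/(2CK)^2$. This completes the proof of Theorem \ref{thm-degrees}. For an arbitrary packing we get $n\leq(C^2+1)k^2$, that is,
$$m\leq 4n-\sqrt{n/(C^2+1)}.$$
Together with Sections \ref{sec-examples} and \ref{sec-smalln}, this proves Theorem \ref{thm-main}.
\cqfd

\appendix
\section{Estimates of the function $F$}
\label{app-F}
This appendix contains the proof of Lemma \ref{lem-F}.

\subsection{Long sides}
Put $u=1/\ell\leq 1/\sqrt2$ and $w=\sqrt{1-u^2}$, so that $p=u\cos\alpha$. The function
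$$F=2\alpha-3\arctan\frac{u\sin\alpha}{w}+3u^2\sin\alpha\cos\alpha$$
is odd in $\alpha$, and
$$\frac{\partial F}{\partial\alpha}=3w^2-1+6p^2-\frac{3pw}{1-p^2}.$$
Since $p^2\leq\frac12$, we have $\frac{1}{1-p^2}\leq 1+2p^2$. Also $2pw\leq 2uw\leq 1$. Hence the last fraction is at most $3pw+3p^2$, and
$$\frac{\partial F}{\partial\alpha}\geq 3w^2-3pw+3p^2-1\geq\frac94w^2-1\geq\frac18.$$
This is Point (1).

\subsection{Short sides: monotonicity in $\ell$}
\label{app-monotone}
Fix $\alpha\in(0,\frac{\pi}{2}]$ and put $L=\ell^2$, $b=\cos^2\alpha$. The condition $R\geq 1/\sqrt2$ reads $L\geq 2b$. We show that $F$ is non-decreasing in $L$ for $\max(1,2b)\leq L\leq 2$. From $\cos\lambda=L/(2\sqrt{L-b})$ and $4L-L^2\leq 4$, we get
$$-3\frac{\partial\lambda}{\partial L}=\frac{3(L-2b)}{2(L-b)\sqrt{4L-4b-L^2}}\geq\frac{3(L-2b)}{4L\sin\alpha}\geq0.$$
On the other hand,
$$6\frac{\partial a}{\partial L}=-\frac{3\cos\alpha\,(L^2-4b)}{4L^2\sin\alpha}.$$
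This is non-negative if $L^2\leq 4b$. Otherwise $\cos\alpha<L/2$ and $L^2-4b\leq 2(L-2b)$, so it is at least $-3(L-2b)/(4L\sin\alpha)$. In both cases $\partial F/\partial L\geq0$.

\subsection{Short sides with $R\geq1$}
Continuity in Point (2) is clear. Put $\theta=\frac{\pi}{2}-\alpha\in[0,\frac{\pi}{4}]$. If $\theta=0$, then $F=\pi-3\arccos\frac{\ell}{2}$, which vanishes for $\ell=1$ and is positive for $\ell>1$. Let $\theta>0$. By Section \ref{app-monotone}, we may decrease $\ell$ until $\ell=1$ (if $\theta\leq\frac{\pi}{6}$) or $R=1$ (if $\theta\geq\frac{\pi}{6}$). In both cases $6a=3\tan\theta\,(\frac34-\sin^2\theta)$. The function $\arccos$ is concave on $[0,1]$, so it lies below its tangent at $\frac12$. This gives
\begin{equation}
\label{eq-tangent}
F\geq-2\theta+\sqrt3\left(\frac{\ell}{\sqrt{1-p^2}}-1\right)+3\tan\theta\left(\frac34-\sin^2\theta\right).
\end{equation}

In the first case $p=\sin\theta$. Put $t=\tan\theta\leq1/\sqrt3$. Then
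$$\theta\leq t-\frac{t^3}{4},\qquad\sqrt3\,(\sec\theta-1)=\frac{\sqrt3\,t^2}{1+\sec\theta}\geq0.8\,t^2,\qquad3\sin^2\theta\leq1.3\,t.$$
So \eqref{eq-tangent} gives $F\geq t\,(\frac14-\frac t2+\frac{t^2}{2})\geq\frac t8>0$.

In the second case $p=\frac12$ and $\ell=2\sin\theta$. The last term of \eqref{eq-tangent} equals $\frac34\sin3\theta/\cos\theta$, and $\cos\theta\leq\frac{\sqrt3}{2}$. Hence
$$F\geq-2\theta+4\sin\theta-\sqrt3+\tfrac{\sqrt3}{2}\sin3\theta.$$
The right-hand side is concave on $[\frac{\pi}{6},\frac{\pi}{4}]$, with values $0.086\ldots$ and $0.137\ldots$ at the endpoints. This proves Point (2).

\subsection{Short sides with $R\geq1/\sqrt2$}
We decrease $\ell$ until $R=1/\sqrt2$ (if $\alpha\leq\frac{\pi}{4}$) or $\ell=1$ (if $\alpha\geq\frac{\pi}{4}$). In the first case $\lambda=\alpha$ and $F=\frac34\sin2\alpha-\alpha$. This is concave on $[0,\frac{\pi}{4}]$, so it is at least the smaller of its endpoint values, which is $-\frac{\pi-3}{4}$.

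In the second case, if $\alpha\geq\frac{\pi}{3}$ then $R\geq1$ and $F\geq0$ by Point (2). For $\frac{\pi}{4}\leq\alpha\leq\frac{\pi}{3}$, we have
$$\frac{\partial F}{\partial\alpha}(1,\alpha)=2+3\cos2\alpha+\frac{3}{4\sin^2\alpha}-\frac{3\cot\alpha}{\sqrt{4\sin^2\alpha-1}}
\geq6\cos^2\alpha-\frac{3\cot\alpha}{\sqrt{4\sin^2\alpha-1}}.$$
Put $y=-\cos2\alpha\in[0,\frac12]$. The right-hand side is non-negative exactly when $(1-y^2)(1+2y)\geq1$, which holds in this range. So $F(1,\alpha)\geq F(1,\frac{\pi}{4})=-\frac{\pi-3}{4}$. This proves Point (3).
\cqfd

\end{document}
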